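\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\epsilon}{\varepsilon}

\title{Percolation with convex grains in high dimension:\\ a second moment proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Boolean model in $\R^d$ whose grains are translates of a symmetric convex body $K$, or of $K$ and $\rho K$ with $1<\rho<2$.
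Gouéré and Labéy found the limits of its percolation probability and of its percolation threshold as $d\to\infty$, uniformly in $K$.
We give a short proof of their results which treats both cases at once.
Renormalization is replaced by one variance computation for paths made of random walk bridges.
The only geometric input is the sharp form of Young's convolution inequality.
\end{abstract}

\section{Introduction and main results}

\subsection{Setting}

\paragraph{Boolean model.}
Let $\cK(d)$ be the family of compact convex sets $K=-K$ of $\R^d$ with volume $|K|=1$.
Take $K\in\cK(d)$, $\lambda>0$ and a finite measure $\nu$ on $(0,\infty)$ with bounded support.
The Boolean model $\Sigma$ is the union of the \emph{grains} $x+rK$, where $(x,r)$ runs over a Poisson process with intensity $\mathrm{d}x\otimes\lambda\nu$.
Two grains $x+rK$ and $x'+r'K$ meet if and only if $x-x'\in(r+r')K$.

\paragraph{Percolation probabilities and thresholds.}
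We study two cases.
\begin{itemize}
\item \emph{Constant radius.} Here $\nu=\delta_{1/2}$.
We write $\theta_1(\lambda,d,K)$ for the probability that the component of the origin in $\Sigma\cup\frac12K$ is unbounded, and $\lambda_c(d,K)=\inf\{\lambda:\theta_1>0\}$.
\item \emph{Two radii.} Here $\rho>1$, $\beta>0$ and
\[
\nu=\delta_{1/2}+\rho^{-d}\delta_{\rho/2},\qquad \lambda=\beta\kappa^d,\qquad\text{where }\kappa=\frac{2\sqrt\rho}{1+\rho}<1.
\]
We write $\theta_2(\beta,\rho,d,K)$ for the probability that the component of the origin in $\Sigma\cup\frac\rho2K$ is unbounded, and $\beta_c(\rho,d,K)=\inf\{\beta:\theta_2>0\}$.
\end{itemize}
The grains are compact and connected, and they form a locally finite family.
In both cases the event therefore says that the added grain has an infinite component in the intersection graph of the grains.

\paragraph{Survival probability.}
Let $S(\mu)$ be the survival probability of a Galton--Watson process with Poisson$(\mu)$ offspring.
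It is the largest $s\in[0,1]$ such that $s\le 1-e^{-\mu s}$, and it satisfies this with equality.
The function $S$ is continuous, and $S(\mu)>0$ exactly when $\mu>1$.

\subsection{Known results}

\paragraph{Euclidean balls.}
When $K$ is a ball, Penrose \cite{Penrose} proved that $\theta_1\to S(\lambda)$ and $\lambda_c\to1$ as $d\to\infty$.
Gouéré and Marchand proved that $\beta_c^{1/d}\to1$ if $1<\rho<2$ \cite{GM1}, and that this fails if $\rho>2$ \cite{GM2}.

\paragraph{Convex grains.}
Gouéré and Labéy \cite{GL} obtained the two theorems stated below.
Following the scheme of Penrose, they prune a branching random walk, project it on a plane, and compare it with oriented percolation through a dynamic renormalization.
The construction is carried out once for each theorem, and the main work is to control the interference between its stages.
It relies on Klartag's central limit theorem and thin-shell estimate for log-concave laws, and on the rearrangement inequality of Riesz.

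\paragraph{Later work.}
For points of a single type, the lace expansion gives finer asymptotics of the threshold, in particular for balls and cubes \cite{DH}.
For bond percolation on transitive graphs of superlinear growth, a Peierls argument locates the threshold within a constant factor of the branching value \cite{HST}.
We know of no proof of the two theorems other than that of \cite{GL}.

\subsection{Main results}

The following statements are Theorems 1.3 and 1.4 of \cite{GL}. Our contribution is their proof.

\begin{theorem}\label{t:one}
Let $\lambda>0$. As $d\to\infty$, uniformly in $K\in\cK(d)$,
\[
\theta_1(\lambda,d,K)\to S(\lambda)\qquad\text{and}\qquad\lambda_c(d,K)\to1.
\]
\end{theorem}

\begin{theorem}\label{t:two}
Let $\beta>0$ and $1<\rho<2$. As $d\to\infty$, uniformly in $K\in\cK(d)$,
\[
\theta_2(\beta,\rho,d,K)\to S(\beta^2)\qquad\text{and}\qquad\beta_c(\rho,d,K)\to1.
\]
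\end{theorem}

\paragraph{The proof.}
We show by Chebyshev's inequality that any region of large volume is likely to meet an infinite cluster.
An estimate on small clusters and a sprinkling argument then identify the limit.
There is no renormalization, no comparison with oriented percolation and no central limit theorem, and no result of \cite{GL} is used.
Convexity serves only to turn the grains into a graph.
The assumption $\rho<2$ enters only in Lemma \ref{l:conv}.
As a by-product, Theorem \ref{t:two} holds for cubes in the larger range $1<\rho<e$; such extensions were suggested in \cite{GL}.

\paragraph{Origin of the ideas.}
The second moment method for random paths goes back to an argument of Kesten for oriented percolation, presented in \cite{CD}; see also \cite{BPP}.
Concatenating bridges is a classical device for self-avoiding walks \cite{HW,Kesten}.
The point of this paper is that bridges with no shortcuts make the second moment method work for unoriented paths, down to the branching threshold.
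Keeping only the contacts between grains of different sizes is an idea of \cite{GM1,GL}, and the truncation in Lemma \ref{l:conv} corresponds to one of the sets of good gaps of \cite{GL}.
Our use of Young's inequality follows Bobkov and Chistyakov \cite{BC1,BC2}.
The sprinkling step is in the manner of Grimmett and Marstrand \cite{GrM}.

\paragraph{Organization of the paper.}
Section \ref{s:tools} collects the tools. Section \ref{s:proof} proves both theorems, and the plan of its main part is in Section \ref{s:plan}.

\section{Tools and notations}\label{s:tools}

\subsection{Conventions}

Uniform convergence amounts to convergence along every sequence $K=K_d\in\cK(d)$.
We fix such a sequence, and limits are taken as $d\to\infty$ unless stated otherwise.
In the constant radius case we put $\rho=1$ and $\beta=\lambda$. In both cases we set
\[
a=\rho^{d/2},\qquad p=\one_K,\qquad p_2=p*p .
\]
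Thus $p$ is a symmetric probability density and $p_2(x-y)=|(x+K)\cap(y+K)|$.

\subsection{Two probabilistic facts}

Let $\chi$ be a Poisson process with diffuse $\sigma$-finite intensity $\Lambda$.
The \emph{Mecke formula} \cite[Theorem 4.4]{LP} states that, for measurable $F\ge0$,
\[
\E\sum_{z_1,\dots,z_j\in\chi\text{ distinct}}F(z_1,\dots,z_j;\chi)
=\int\E F\big(z_1,\dots,z_j;\chi\cup\{z_1,\dots,z_j\}\big)\,\Lambda^{\otimes j}(\mathrm{d}z).
\]
\emph{Harris' inequality} \cite{Harris,EPW} states that $\P[E\cap E']\ge\P[E]\,\P[E']$ when $E$ and $E'$ are increasing events of finitely many independent real random variables.

\subsection{Convolution estimates}

For $r\in[1,\infty]$, let $r'$ be the conjugate exponent and $C_r=\big(r^{1/r}/(r')^{1/r'}\big)^{1/2}$, with $C_1=C_\infty=1$.

\begin{theorem}[Sharp Young inequality \cite{Beckner,BL}]\label{t:young}
Let $r,r_1,r_2\in[1,\infty]$ satisfy $1/r_1'+1/r_2'=1/r'$. For functions on $\R^d$,
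\[
\|f_1*f_2\|_r\le(C_{r_1}C_{r_2}/C_r)^d\,\|f_1\|_{r_1}\|f_2\|_{r_2}.
\]
\end{theorem}

\begin{lemma}\label{l:conv}
\begin{enumerate}
\item For any bounded probability density $f$ on $\R^d$ and any $m\ge1$, we have $\|f^{*m}\|_\infty\le(e/m)^{d/2}\|f\|_\infty$.
\item Let $1\le\rho<2$. There exists $\eta=\eta(d,\rho)>0$, tending to $0$, such that the function $q=p_2\one_{\{ap_2\le\eta\}}$ satisfies $\int(p_2-q)\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e_t=(t/(t-1))^{t-1}$ for $t>1$, and $e_1=1$.
Then $e_t\le e$, $e_t\to e$ as $t\to\infty$, and $C_{t'}^{2t}=e_t/t$.
Apply Theorem \ref{t:young} $m-1$ times, with each copy of $f$ in $L^{(mt)'}$.
Since $\|f\|_{u'}^{u}\le\|f\|_\infty$ for all $u\ge1$, we get
\[
\|f^{*m}\|_{t'}^{t}\le\Big(\frac{e_{mt}}{m\,e_t}\Big)^{d/2}\|f\|_{(mt)'}^{mt}\le\Big(\frac{e}{m\,e_t}\Big)^{d/2}\|f\|_\infty .
\]
The case $t=1$ is Item 1.
For Item 2, fix $t>1$ such that $\rho e<2e_t$, and set $\eta=(\rho e/(2e_t))^{d/(2t)}$.
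The case $m=2$, $f=p$ reads $a\|p_2\|_{t'}^t\le\eta^t$. Hence
\[
\int(p_2-q)\le\int p_2\Big(\frac{ap_2}{\eta}\Big)^{1/(t-1)}=\Big(\frac{a\|p_2\|_{t'}^t}{\eta}\Big)^{1/(t-1)}\le\eta .\qedhere
\]
\end{proof}

We keep the notations $\eta$ and $q$ throughout. For all $m\ge3$,
\begin{equation}\label{e:three}
\|p^{*m}\|_\infty\le\|p_2*p\|_\infty\le\|q\|_\infty+\|p_2-q\|_1\le2\eta .
\end{equation}

\paragraph{The case of the cube.}
If $K=[-\frac12,\frac12]^d$, then $\int p_2(ap_2)^s=\big(2\rho^{s/2}/(2+s)\big)^d$.
When $\rho<e$, this tends to $0$ for small $s>0$.
Item 2 then follows as above, and the rest of the paper applies unchanged.

\section{Proof of Theorems \ref{t:one} and \ref{t:two}}\label{s:proof}

\subsection{Framework and the cluster $\cC$}

\paragraph{A graph with one or two types.}
Let $\tau\in\{1,2\}$ be the number of radii, and write $\theta_\tau(\beta)$ for the percolation probability.
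Set $\X=\R^d\times\Z/\tau\Z$. The second coordinate is the \emph{type}.
Call $(x,i)$ and $(y,j)$ adjacent if $y-x\in K$ and $j=i+1$ modulo $\tau$.
For integers $i\ge0$ put
\[
\lambda_i=\beta/a\ \text{ if $i$ is even},\qquad\lambda_i=\beta a\ \text{ if $i$ is odd}.
\]
Let $\chi$ be a Poisson process on $\X$ whose points of type $i$ form a set $\chi_i\subset\R^d$ of intensity $\lambda_i$. Denote its intensity measure by $\Lambda$.
Let $\cC$ be the component of $o=(0,0)$ in the locally finite graph $\chi\cup\{o\}$, and let $\theta(\beta)=\P[\#\cC=\infty]$.

If $\tau=1$, this is the intersection graph of the grains.
If $\tau=2$, dilate the Boolean model by $2/(1+\rho)$.
The centers of the large grains then have intensity $\lambda_0$, and those of the small grains have intensity $\lambda_1$.
A large grain and a small grain meet exactly when their centers differ by an element of $K$.
We thus get our graph by ignoring contacts between grains of the same size. In both cases,
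\begin{equation}\label{e:compare}
\theta_\tau(\beta)\ge\theta(\beta).
\end{equation}

\paragraph{The volume of a cluster.}
For a finite set $A\subset\R^d$, define
\[
N(A)=\begin{cases}A+K&\text{if }\tau=1,\\ \big(\chi_1\cap(A+K)\big)+K&\text{if }\tau=2,\end{cases}
\qquad\text{and}\qquad v(A)=\lambda_0|N(A)| .
\]
For a finite set $Q\subset\X$, let $U(Q)$ be the set of all elements of $\X$ adjacent to a point of $Q$.
Let $\cC_0\subset\R^d$ be the set of points of type $0$ in $\cC$.
When $\cC$ is finite, the part of type $0$ of $U(\cC)$ is $N(\cC_0)$, and its $\Lambda$-measure is $v(\cC_0)$.

Let $Q=\{o,z_1,\dots,z_j\}$, where the $z_i$ are points of $\chi$.
We have $\cC=Q$ if and only if $Q$ is connected and $\chi\setminus Q$ avoids $U(Q)$.
By the Mecke formula, for $F\ge0$,
\begin{equation}\label{e:finite}
\E\big[F(\cC,\chi\setminus\cC);\#\cC<\infty\big]
=\sum_{j\ge0}\frac1{j!}\int\one_{\{Q\text{ connected}\}}\,e^{-\Lambda(U(Q))}\,\E F\big(Q,\chi\setminus U(Q)\big)\,\Lambda^{\otimes j}(\mathrm{d}z).
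\end{equation}

\subsection{Upper bound on the percolation probability}

\begin{prop}\label{p:upper}
Let $\beta>0$. There is a sequence $\mu_d\to\beta^\tau$ such that $\theta_\tau(\beta)\le S(\mu_d)$ for large $d$.
\end{prop}

\begin{proof}
Explore the cluster of the added grain one grain at a time.
The new grains of a given size that meet the current one are the points of a Poisson process in the unexplored part of a region of fixed volume.
So, as in \cite{Penrose,GM1}, the cluster is dominated by a Galton--Watson process with independent Poisson offspring numbers.
If $\tau=1$, this gives the claim with $\mu_d=\beta$.

Let $\tau=2$ and $\sigma=\beta\kappa^d$, which tends to $0$.
A grain has on average $\sigma$ children of its own size.
A large grain has on average $\beta a$ small children, and a small grain has on average $\beta/a$ large children.
The survival probabilities $s_0$ and $s_1$ from a large and from a small grain therefore satisfy
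\[
s_0=1-e^{-\sigma s_0-\beta as_1},\qquad s_1=1-e^{-\sigma s_1-\beta s_0/a}\le\sigma s_1+\beta s_0/a .
\]
Once $\sigma<1$, we get $as_1\le\beta s_0/(1-\sigma)$.
Then $s_0\le1-e^{-\mu_ds_0}$ with $\mu_d=\sigma+\beta^2/(1-\sigma)$, and so $\theta_2(\beta)\le s_0\le S(\mu_d)$.
\end{proof}

\subsection{Lower bound on the percolation probability}

\begin{theorem}\label{t:lower}
Let $\beta>1$ and $\rho<2$. Then $\liminf\theta(\beta)\ge S(\beta^\tau)$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{t:one} and \ref{t:two} using Theorem \ref{t:lower}]
Proposition \ref{p:upper} gives $\limsup\theta_\tau(\beta)\le S(\beta^\tau)$.
The matching lower bound is trivial if $\beta\le1$, and follows from \eqref{e:compare} and Theorem \ref{t:lower} if $\beta>1$.
For $\beta>1$ we deduce that $\theta_\tau(\beta)>0$ for large $d$.
For $\beta<1$, Proposition \ref{p:upper} gives $\theta_\tau(\beta)=0$ for large $d$.
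As $\theta_\tau$ is non-decreasing, the threshold tends to $1$.
\end{proof}

\subsubsection{Plan and intuition}\label{s:plan}

From now on $\beta>1$ and $\rho<2$. We prove two estimates, and combine them by sprinkling in Section \ref{s:end}.

\begin{prop}[Large regions percolate]\label{p:large}
There is a constant $c_1=c_1(\beta)$ such that, for $d$ large enough and for every bounded Borel set $V\subset\R^d$ with $|V|>0$,
\[
\P[\text{no point of }\chi_0\cap V\text{ lies in an infinite component of }\chi]\le c_1\Big(\frac a{|V|}+\eta\Big).
\]
\end{prop}

\begin{prop}[Small clusters]\label{p:small}
For every integer $M\ge1$,
\[
\limsup\P[\#\cC<\infty,\ v(\cC_0)<M]\le1-S(\beta^\tau).
\]
\end{prop}

The first estimate is the main one. We prove it by bounding the variance of a weighted number of long paths.
The obstacle is that two unoriented paths can visit their common points in any order, which brings in factorials.
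We therefore use paths made of bridges of a fixed length $k$, each lying above the previous one and having no shortcut.
The order of the common points is then forced, except inside bridges that are only partly shared.
The restriction costs a power of $k$ per bridge, which is negligible against $\beta^k$.
The remaining choices of order occur where the two paths part or meet again, and meeting again is very unlikely.

\subsubsection{Good bridges}

Fix an even integer $k$ so large that, with $c=5k^2$,
\[
\gamma:=c^{1/k}\beta^{-1/2}<1 .
\]
Call the first coordinate $\ell(x)$ of $x\in\R^d$ its \emph{height}.
A sequence $(x_0,\dots,x_k)$ whose steps $x_i-x_{i-1}$ lie in $K$ is a \emph{good bridge} if:
\begin{itemize}
\item[(B1)] $\ell(x_0)<\ell(x_i)<\ell(x_k)$ for $0<i<k$;
\item[(B2)] $x_j-x_i\notin K$ whenever $j\ge i+2$;
\item[(B3)] $a\,p_2(x_{i+1}-x_{i-1})\le\eta$ for every odd $i$.
\end{itemize}
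Let $\alpha$ be the probability that a random walk with $k$ independent steps, uniform on $K$, is a good bridge.

\begin{lemma}\label{l:bridge}
For large $d$, we have $\alpha\ge1/c$.
\end{lemma}

\begin{proof}
The heights of the steps are independent, symmetric and atomless, so their sum is positive with probability $1/2$.
When it is, one of the $k$ cyclic shifts of the steps has all its partial sums positive: start at the last minimum of the height (this is the classical cycle lemma, see \cite{Spitzer}).
Hence the event $\{\ell(x_i)>\ell(x_0)\text{ for all }i>0\}$ has probability at least $1/(2k)$.
By reversal, so does $\{\ell(x_i)<\ell(x_k)\text{ for all }i<k\}$.
Both events are increasing in the heights of the steps.
By Harris' inequality, (B1) has probability at least $1/(4k^2)$.

Condition (B2) fails for a given pair with probability $p^{*(j-i+1)}(0)\le2\eta$, by \eqref{e:three}.
Condition (B3) fails at a given index with probability $\int(p_2-q)\le\eta$.
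As $k$ is fixed and $\eta\to0$, the lemma follows.
\end{proof}

Let $b$ be the density of $x_k-x_0$ for the random walk conditioned to be a good bridge.
Keeping only (B3), we see that $b\le c\,q^{*(k/2)}$. In particular,
\begin{equation}\label{e:b}
a\|b\|_\infty\le c\eta .
\end{equation}

\subsubsection{Large regions: proof of Proposition \ref{p:large}}

\paragraph{A weighted number of paths.}
Let $n$ be a multiple of $k$. Cut $\{1,\dots,n\}$ into \emph{blocks} of $k$ consecutive indices.
Consider a random path that starts at a uniform point of $V$ and then follows $n/k$ independent walks, each conditioned to be a good bridge. Its density is
\[
f(x_0,\dots,x_n)=\frac{\one_V(x_0)}{|V|}\prod_{l=1}^{n/k}\frac1\alpha\,\one_{\{(x_{(l-1)k},\dots,x_{lk})\text{ is a good bridge}\}}.
\]
For $I\subset\{0,\dots,n\}$, let $f_I$ be the function of $(x_i)_{i\in I}$ obtained by integrating $f$ over the other variables, and let $\lambda_I=\prod_{i\in I}\lambda_i$. Define
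\[
W=\frac1{\lambda_0\cdots\lambda_n}\sum f(x_0,\dots,x_n),
\]
where the sum is over sequences of distinct points with $x_i\in\chi_{i\bmod\tau}$.
The Mecke formula gives $\E W=1$, so that $\P[W=0]\le\Var W$.
If $W>0$, a self-avoiding path of length $n$ starts in the finite set $\chi_0\cap V$.
Letting $n\to\infty$, we see that it suffices to prove
\begin{equation}\label{e:goal}
\Var W\le c_1(a/|V|+\eta)\qquad\text{for all }n .
\end{equation}

\paragraph{Step 1: the order of the points is almost forced.}
Let $D_I=(k!)^{u}$, where $u$ is the number of blocks that meet $I$ without being contained in it.
We claim that, for any $Y\subset\R^d$ with $\#Y=\#I$,
\begin{equation}\label{e:order}
\text{there are at most }D_I\text{ bijections }y:I\to Y\text{ such that }f_I(y)>0 .
\end{equation}
Indeed, such a $y$ extends to a path $x$ with $f(x)>0$.
By (B1), the point $x_0$ is the lowest, and the points of each block lie above those of the previous blocks.
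So $Y$ determines $y_0$ if $0\in I$, and it determines the set $y(I\cap B)$ for every block $B$.
If $B\subset I$, join two points of $y(B)$ when their difference is in $K$.
By (B2) the resulting graph is a path, and by (B1) its last point is its highest. This determines $y$ on $B$.
Each other block that meets $I$ leaves at most $k!$ choices.

\paragraph{Step 2: reduction to the marginals.}
Expand $W^2$ as a sum over pairs of paths $(x,x')$.
The coincidences between them are described by two sets of indices $I,J$ and a bijection $\pi:J\to I$ such that $x'_j=x_{\pi(j)}$ for $j\in J$.
This bijection preserves types, so $\lambda_I=\lambda_J$.
By the Mecke formula, the pairs with no common point contribute $1$ to $\E W^2$, and those described by $\pi$ contribute
\[
(\lambda_I\lambda_J)^{-1/2}\int f_I(y)f_J(y\circ\pi)\dd y .
\]
By the Cauchy--Schwarz inequality in $(\pi,y)$ and by \eqref{e:order},
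\begin{align*}
\sum_\pi\int f_I(y)f_J(y\circ\pi)\dd y
&\le\Big(\sum_\pi\int f_I(y)^2\one_{\{f_J(y\circ\pi)>0\}}\dd y\Big)^{1/2}
\Big(\sum_\pi\int f_J(y\circ\pi)^2\one_{\{f_I(y)>0\}}\dd y\Big)^{1/2}\\
&\le\sqrt{D_J}\,\|f_I\|_2\,\sqrt{D_I}\,\|f_J\|_2 .
\end{align*}
Summing over $I$ and $J$, we obtain
\begin{equation}\label{e:var}
\sqrt{\Var W}\le\sum_{I\neq\emptyset}w(I),\qquad\text{where }w(I)=\sqrt{D_I/\lambda_I}\;\|f_I\|_2 .
\end{equation}

\paragraph{Step 3: a bound on the marginals.}
Fix $I=\{i_1<\dots<i_L\}$.
In the product defining $f$, keep the factors of the blocks that miss $I$.
In the other factors, replace $1/\alpha$ by $c$, drop (B1) and (B2), and keep (B3) only at the odd indices outside $I$.
This can only increase $f$. It also cuts the path into consecutive pieces, each with a weight that depends only on its own steps:
\begin{itemize}
\item whole bridges, whose block misses $I$;
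\item in the other bridges, double steps $(x_{i-1},x_i,x_{i+1})$ with $i$ odd and $i\notin I$;
\item the remaining single steps.
\end{itemize}
Integrating over the interior points of a piece gives respectively $b$, $q$ or $p$, evaluated at its displacement.
These three functions have mass at most $1$, and no index of $I$ is interior to a piece. Therefore
\begin{equation}\label{e:marginal}
f_I(y)\le c^{\#\{\text{blocks meeting }I\}}\;\Big(\frac{\one_V}{|V|}*h_{0,i_1}\Big)(y_{i_1})\prod_{s=1}^{L-1}h_{i_s,i_{s+1}}(y_{i_{s+1}}-y_{i_s}).
\end{equation}
Here $h_{0,0}$ is the Dirac mass at $0$, and for $i<j$ the function $h_{i,j}$ is a convolution that depends only on $i$ and $j$.
It has one factor $b$ for each block contained in the open interval $(i,j)$, one factor $q$ for each odd index of $(i,j)$ outside these blocks, and one factor $p$ for each remaining step.

We have $h_{i,i+1}=p$ and $\|p\|_2=1$.
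Now let $j\ge i+2$, and let $m$ be the number of blocks contained in $(i,j)$.
Put $a_j=a$ if $j$ is even and $a_j=1$ if $j$ is odd.
Note that $\|h_{i,j}\|_2^2\le\|h_{i,j}\|_\infty$, and assume $d\ge8$.
\begin{itemize}
\item If $m\ge1$, then $\|h_{i,j}\|_\infty\le\|b^{*m}\|_\infty\le(e/m)^4\|b\|_\infty$.
This is trivial for $m\le2$ and follows from Lemma \ref{l:conv} for $m\ge3$.
By \eqref{e:b}, $a_j\|h_{i,j}\|_2^2\le(e/m)^4c\eta$.
\item If $m=0$ and $(i,j)$ contains an odd index, then $a_j\|h_{i,j}\|_2^2\le a\|q\|_\infty\le\eta$.
\item Otherwise $j=i+2$ is odd and $h_{i,j}=p_2$. By \eqref{e:three}, $a_j\|h_{i,j}\|_2^2=p^{*4}(0)\le2\eta$.
\end{itemize}
Given $i$ and $m$, there are at most $2k$ values of $j$. Hence there is $c_2=c_2(k)$ such that, for all $i$,
\begin{equation}\label{e:jump}
\sum_{j\ge i+2}\sqrt{a_j}\,\|h_{i,j}\|_2\le c_2\sqrt\eta .
\end{equation}
For the first factor of \eqref{e:marginal}, we bound the $L^2$ norm by $|V|^{-1/2}$ if $i_1\le1$ and by $\|h_{0,i_1}\|_2$ otherwise. This gives
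\begin{equation}\label{e:first}
\sum_{j\ge0}\sqrt{a_j}\,\Big\|\frac{\one_V}{|V|}*h_{0,j}\Big\|_2\le2\sqrt{a/|V|}+c_2\sqrt\eta .
\end{equation}

\paragraph{Step 4: summation.}
Split $I$ into \emph{runs}, that is, maximal sets of consecutive integers.
Consider a run of length $r$ that starts at $j$.
It meets at most $r/k+2$ blocks, and it contains all but at most two of them.
The product of the $\lambda_i$ along it is at least $\beta^r/a_j$.
The $L^2$ norm of the product in \eqref{e:marginal} is the product of the $L^2$ norms, so
\[
w(I)\le\prod_{\text{runs}}k!\,c^2\,\gamma^r\sqrt{a_j}\,\|h\|_2 ,
\]
where $h$ denotes the factor of \eqref{e:marginal} that leads to the first index $j$ of the run.
Put $c_3=k!\,c^2\sum_{r\ge1}\gamma^r<\infty$.
Sum over the length and the starting index of each run, from the last run to the first.
Using \eqref{e:jump} for all runs but the first, and \eqref{e:first} for the first, we get
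\[
\sum_{I\ne\emptyset}w(I)\le c_3\Big(2\sqrt{a/|V|}+c_2\sqrt\eta\Big)\sum_{R\ge0}\big(c_2c_3\sqrt\eta\big)^R .
\]
For large $d$ the last series is at most $2$. With \eqref{e:var}, this proves \eqref{e:goal}.\qed

\subsubsection{Small clusters: proof of Proposition \ref{p:small}}

Fix $M\ge1$ and $1<\mu<\beta^\tau$.

\begin{lemma}\label{l:trees}
With probability tending to $1$, the following holds.
For every tree in the graph $\chi\cup\{o\}$ that contains $o$ and has at most $M$ vertices of type $0$, the set $A$ of these vertices satisfies $v(A)\ge\mu\,\#A$.
\end{lemma}

\begin{proof}
If $\tau=2$, removing the leaves of type $1$ does not change $A$, so we may assume that there are none.
A tree with $j$ vertices of type $0$ then has $r\le j-1$ vertices of type $1$ (and $r=0$ if $\tau=1$).
Only finitely many shapes are thus involved. Fix one of them.
By the Mecke formula, the mean number of trees of this shape with $v(A)<\mu j$ is at most
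\[
\lambda_0^{j-1}\lambda_1^{r}\;\P[v(A)<\mu j]\le\beta^{\tau(j-1)}\,\P[v(A)<\mu j].
\]
In these probabilities, $A$ is obtained by giving the edges of the shape independent increments, uniform on $K$ and independent of $\chi$.
We have dropped the points that the formula adds to $\chi_1$, since they can only increase $v(A)$.
It remains to show that $v(A)\to\beta^\tau j$ in probability.

For two distinct vertices $x,y$ of $A$, we have $\E p_2(x-y)\le2\eta$ by \eqref{e:three}.
Since $0\le j-|A+K|\le\sum_{x\ne y}p_2(x-y)$, it follows that $|A+K|\to j$ in probability. This settles the case $\tau=1$.

Let $\tau=2$ and $Z=\#(\chi_1\cap(A+K))$.
Given $A$, this variable is Poisson with mean $\beta a|A+K|$.
As $a\to\infty$, we get $\lambda_0Z\to\beta^2j$ in probability.
Given $A$, the number $Z(z)$ of points of $\chi_1\cap(A+K)$ in $z+K$ is Poisson with mean at most $\lambda_1\sum_{x\in A}p_2(z-x)$. Moreover
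\[
\lambda_0Z-v(A)=\lambda_0\int(Z(z)-1)_+\dd z\ge0 .
\]
If $P$ is Poisson with mean $u$, then $\E(P-1)_+=\varphi(u):=u-1+e^{-u}$.
The function $\varphi$ is increasing, convex and bounded by $\min(u,u^2)$. Therefore
\[
\E[\lambda_0Z-v(A)]\le\lambda_0\int\varphi(j\lambda_1p_2)
\le\lambda_0\int\big((j\lambda_1q)^2+j\lambda_1(p_2-q)\big)\le(j^2\beta^3+j\beta^2)\,\eta ,
\]
which tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:small}]
We use the change of intensity behind the classical duality for branching processes.
Let $t=1-S(\mu)$, so that $0<t<1$ and $te^{\mu(1-t)}=1$.
Take $F=1$ in \eqref{e:finite} and replace $\lambda_0$ by $t\lambda_0$.
This multiplies the weight of each finite cluster by $t^{\#\cC_0-1}e^{(1-t)v(\cC_0)}$, and the total is still a probability. Thus
\[
\E\big[t^{\#\cC_0-1}e^{(1-t)v(\cC_0)};\#\cC<\infty\big]\le1 .
\]
When $v(\cC_0)\ge\mu\,\#\cC_0$, the integrand is at least $1/t$. Hence
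\begin{equation}\label{e:dual}
\P[\#\cC<\infty,\ v(\cC_0)\ge\mu\,\#\cC_0]\le1-S(\mu).
\end{equation}

Now assume that the event of Lemma \ref{l:trees} occurs, that $\cC$ is finite and that $v(\cC_0)<M$.
Then $\#\cC_0<M$: otherwise $\cC$ would contain a tree through $o$ with exactly $M$ vertices of type $0$, and $v(\cC_0)$ would be at least $\mu M$.
The lemma therefore applies to a spanning tree of $\cC$, and the event in \eqref{e:dual} occurs.
So the upper limit in the proposition is at most $1-S(\mu)$. Let $\mu$ increase to $\beta^\tau$.
\end{proof}

\subsubsection{Proof of Theorem \ref{t:lower}}\label{s:end}

Fix $0<\epsilon<1$ and $M\ge1$. Condition on $\cC$, and assume that $\cC$ is finite and $v(\cC_0)\ge M$.
Write $U=U(\cC)$. By \eqref{e:finite}, $\xi=\chi\setminus\cC$ is a Poisson process with intensity $\Lambda$ on $\X\setminus U$.
Let $H$ be the set of elements of $U$ that are adjacent to an infinite component of $\xi$.

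We first show that $H$ is large.
Let $\chi'$ be an independent Poisson process with intensity $\Lambda$ on $U$, so that $\xi\cup\chi'$ has the unconditioned law of $\chi$.
The set $\chi'$ is finite. If one of its points lies in an infinite component of $\xi\cup\chi'$, then $\chi'$ must meet $H$.
Apply Proposition \ref{p:large} to $\xi\cup\chi'$ and $V=N(\cC_0)$, for which $a/|V|=\beta/v(\cC_0)\le\beta/M$. We get
\[
\E\big[e^{-\Lambda(H)}\,\big|\,\cC\big]=\P[\chi'\cap H=\emptyset\mid\cC]\le c_1(\beta/M+\eta).
\]

Now add to $\chi$ an independent Poisson process with intensity $\epsilon\Lambda$. This produces the graph with parameter $(1+\epsilon)\beta$.
If an added point falls in $H$, it is adjacent both to $\cC$ and to an infinite component, so the component of $o$ becomes infinite.
By Jensen's inequality, the conditional probability that no added point falls in $H$ is
\[
\E\big[e^{-\epsilon\Lambda(H)}\,\big|\,\cC\big]\le\big(c_1(\beta/M+\eta)\big)^\epsilon .
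\]
Removing the conditioning, we obtain
\[
1-\theta\big((1+\epsilon)\beta\big)\le\P[\#\cC<\infty,\ v(\cC_0)<M]+\big(c_1(\beta/M+\eta)\big)^\epsilon .
\]
Let $d\to\infty$ and then $M\to\infty$.
By Proposition \ref{p:small}, $\liminf\theta((1+\epsilon)\beta)\ge S(\beta^\tau)$ for all $\beta>1$ and $0<\epsilon<1$.
Apply this with $\beta/(1+\epsilon)$ in place of $\beta$, and let $\epsilon\to0$. The theorem follows from the continuity of $S$.\qed

\end{document}
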